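\documentclass[aps,titlepage,preprint]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newcommand{\Hh}{\widehat H}

\begin{document}

\title{On the largest primordial gravitational wave spectrum in Teleparallel Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slow-roll calculations suggest that $f(T,B)$ gravity can have a large tensor spectral index. In this essay we bound the tensor power spectrum for arbitrary $f$, at every wavenumber and without slow roll, for ghost-free gravitons and matter obeying the null energy condition. If $f_T+f_B$ never increases, the spectrum cannot exceed that of de Sitter space at the initial scale, and this bound is sharp. If it does increase, the excess is bounded by an explicit integral. For nondegenerate $f$ we show that this integral measures superluminality: the same cosmological metric admits helical tetrads, on which the gravitational scalar is faster than light exactly when $f_T+f_B$ increases. For power-law inflation we obtain $(1-\epsilon)n_T\le 18(c_s^2-1)$, with the best possible constant, and we construct exact inflationary attractors with any index $0<n_T<3$.
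\end{abstract}

\maketitle

General Relativity makes a simple prediction for the gravitational waves of slow-roll inflation. Their spectrum follows the Hubble rate, which the null energy condition forces to decrease, so the limits from the cosmic microwave background (CMB) place them below the reach of LISA and the Einstein Telescope. Extensions of \textit{Teleparallel Gravity} may change this conclusion. Rave-Franco and Escamilla-Rivera \cite{essay}, reporting on work with Levi Said \cite{long}, found that in $f(T,B)$ gravity
\begin{equation}\label{old}
n_T=-2\epsilon(1+\gamma),\qquad \gamma=-\frac{Tf_{TT}+Bf_{TB}}{f_T},
\end{equation}
to first order in $\epsilon=-\dot H/H^2$. They also found that the spectrum sourced by anisotropic stress is multiplied by $1/f_T^2$ when $\epsilon\to0$. More recently, Ubilluz and Otalora \cite{UO} obtained the amplitude and tilt to first order, and the running to second order, in $f(T,\phi,X)$ gravity. For a general quadratic action the expansion is known to third order \cite{BG}. These are all expansions about de Sitter space, and they leave open how large the spectrum can be on a general solution, where $f_T$ may jump or oscillate in resonance with the waves.

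Two earlier ideas guide our answer. A time-dependent Planck mass can be moved into the scale factor, so that a slow-roll blue tilt signals a violation of the null energy condition in the Einstein frame \cite{CGNV}. Also, stable violations of that condition are tied to superluminal propagation in a broad class of scalar theories \cite{DGNR}. Bounds on graviton production have been approached through KdV invariants as well \cite{AS}; we neither use those bounds nor compare with them. To our knowledge, the inequality (\ref{main}) and the sound speed (\ref{cs}) below are new. We first set up the theory and its cosmology, then bound the tensor spectrum, then study the scalar perturbations, and close with exact solutions and the observational consequences.\\

\noindent We set $8\pi G=1$ and use the signature $(-,+,+,+)$ and the Weitzenb\"ock gauge. Let $e^A{}_\mu$ be the tetrad, $e$ its determinant and $E_A$ the dual frame. The torsion is $T^A{}_{\mu\nu}=\partial_\mu e^A{}_\nu-\partial_\nu e^A{}_\mu$. Its trace, the boundary term $B$ and the torsion scalar $T$ satisfy \cite{review}
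\begin{equation}\label{geometry}
T_\mu\equiv T^\nu{}_{\nu\mu}=-e^A{}_\mu\nabla_\nu E_A^\nu,\qquad B=2\nabla_\mu T^\mu,\qquad R=-T+B,
\end{equation}
where $\nabla$ and $R$ belong to the Levi-Civita connection. The action is $S=\frac12\int e\,f(T,B)\,d^4x+S_{\rm matt}$, with matter coupled only to the metric, and General Relativity is $f=-T$. Passing to the signature of Ref.~\cite{essay} reverses the signs of $T$, $B$ and $f$, and preserves $f_T$, $f_B$ and $\gamma$. We define
\begin{equation}
\Phi=-f_T,\qquad \Psi=f_B,\qquad \xi=\Phi-\Psi=-(f_T+f_B),\qquad V=Tf_T+Bf_B-f,
\end{equation}
so that
\begin{equation}\label{legendre}
S=\frac12\int e\,(\Phi R-\xi B-V)\,d^4x+S_{\rm matt}.
\end{equation}
We call $f$ \textit{nondegenerate} where $f_{TT}f_{BB}\ne f_{TB}^2$. There $V$ is locally a function of $(\Phi,\Psi)$, and these two scalars can be varied as independent fields \cite{Wright}.

We will need the form of (\ref{legendre}) when $\xi$ depends only on time. Let $N$, $N_i$, $g_{ij}$, $K_{ij}$ and $n$ be the lapse, shift, induced metric, extrinsic curvature and unit normal of the time slices, with $g_3=\det g_{ij}$. Every tetrad is obtained by boosting a frame $(n,\hat E_a)$, where $\hat E_a$ is an orthonormal triad tangent to the slices. We parametrize the boost by $n=n^AE_A$ with $n^A=(\sqrt{1+v^2},v^a)$. After an integration by parts, Eq.~(\ref{geometry}) turns $-\frac12e\,\xi B$ into
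\begin{equation}
e\,T^0\dot\xi=\sqrt{g_3}\,\dot\xi\,n^A\nabla_\mu E_A^\mu
=\sqrt{g_3}\,\dot\xi\,\big(K-E_A^\mu\partial_\mu n^A\big).
\end{equation}
The normal part of $E_A$ drops out of the last term because $n_A\partial_\mu n^A=0$. The tangential part of $E_0$ is $O(v)$, and that of $E_a$ is $\hat E_a+O(v^2)$. Using the Gauss--Codazzi decomposition of $R$, we obtain $S=S_g+S_L+S_{\rm matt}$, with
\begin{align}
S_g&=\int N\sqrt{g_3}\left[\frac{\Phi}{2}\big({}^{(3)}\!R+K_{ij}K^{ij}-K^2\big)-K\,n^\mu\partial_\mu\Psi+g^{ij}\partial_i\Phi\,\partial_j\ln N-\frac V2\right]d^4x,\label{Sg}\\
S_L&=\int\dot\xi\left[v^a\,\partial_i\big(\sqrt{g_3}\,\hat E_a^i\big)+O(v^3)\right]d^4x.\label{SL}
\end{align}
The six Lorentz components of the tetrad appear only in $S_L$.\\

Consider now a smooth cosmological solution with tetrad ${\rm diag}(1,a,a,a)$, for which $T=6H^2$ and $B=6(3H^2+\dot H)$. For any $f$, the Friedmann equations (Eqs.~(24) and (25) of Ref.~\cite{pert}) can be written as
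\begin{equation}\label{friedmann}
3\Phi H^2+3H\dot\Psi=\frac V2+\rho,\qquad
\dot\Theta=3H\dot\Psi-(\rho+P),\qquad \Theta\equiv2\Phi H+\dot\Psi .
\end{equation}
The scale that will control the gravitational waves is
\begin{equation}
\Hh\equiv\frac{\Theta}{2\Phi^{3/2}}=\frac{1}{\sqrt{|f_T|}}\left(H+\frac{\dot f_B}{2|f_T|}\right).
\end{equation}
Differentiating it, with $\dot\Phi=\dot\Psi+\dot\xi$ and the second Friedmann equation, we find the exact identity
\begin{equation}\label{identity}
\frac{d\Hh}{dt}+\frac{3\dot\xi}{2\Phi}\,\Hh=-\frac{1}{2\Phi^{3/2}}\left(\frac{3\dot\Psi^2}{2\Phi}+\rho+P\right).
\end{equation}
We work on an interval $[t_i,t_f]$ and assume
\begin{equation}\label{hyp}
f_T<0,\qquad \rho+P\ge0,\qquad \Hh(t_f)>0.
\end{equation}
The first condition says that gravitons are not ghosts, and the second is the null energy condition for matter alone. The third holds, for instance, if the interval ends in an expanding phase described by General Relativity. By (\ref{identity}), $\Hh\exp(\frac32\int\dot\xi\,dt/\Phi)$ never increases, so $\Hh$ and $\Theta$ are positive on the whole interval. With primes denoting derivatives in conformal time $\eta$, we introduce
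\begin{equation}\label{ms}
z=a\sqrt\Phi,\qquad m=\frac{\xi'}{2\Phi},\qquad s=\frac a\Theta\left(\frac{3\dot\Psi^2}{2\Phi}+\rho+P\right)\ge0 .
\end{equation}
The definition of $\Hh$ and the identity (\ref{identity}) then become
\begin{equation}\label{flow}
\frac{z'}{z}=z\Hh+m,\qquad \frac{\Hh'}{\Hh}=-3m-s .
\end{equation}

To describe gravitational waves we take $g_{ij}=a^2(\exp h)_{ij}$, with $h_{ij}$ transverse and traceless. Such a perturbation leaves $T$ and $B$ unchanged at first order \cite{long}. Its quadratic action, for any $f$, therefore follows from (\ref{Sg}) with $\Phi$, $\Psi$ and $V$ held at their background values, and equals $\frac18\int z^2[(h_{ij}')^2-(\partial_lh_{ij})^2]\,d\eta\,d^3x$. The canonically normalized mode function and the dimensionless spectrum, summed over polarizations, obey
\begin{equation}\label{mode}
h''+2\frac{z'}{z}h'+k^2h=0,\qquad z^2(h\,h^{*\prime}-h^*h')=i,\qquad \Delta_h^2=\frac{4k^3}{\pi^2}|h|^2 .
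\end{equation}
This is the propagation equation of Refs.~\cite{essay,pert}. We measure the wavenumber by
\begin{equation}\label{y}
y=\frac{k}{z\Hh},\qquad\text{so that}\qquad \frac{z'}{z}=\frac ky+m,\qquad y'=-k+(2m+s)\,y .
\end{equation}
In de Sitter space $y=k|\eta|$. As initial state we take the Bunch--Davies data of the de Sitter space that has the same $z$ and $\Hh$ at $\eta_i$,
\begin{equation}\label{vacuum}
h(\eta_i)=\frac{\Hh_i}{\sqrt{2k^3}}\,(1-iy_i),\qquad h'(\eta_i)=-\frac{\Hh_i}{\sqrt{2k^3}}\,ky_i .
\end{equation}
These data satisfy the normalization in (\ref{mode}) exactly, and give the usual positive-frequency vacuum for $y_i\gg1$.

Notice that the Einstein-frame Hubble rate, $z'/z^2=\Hh+m/z$, need not decrease even when $m\ge0$. The usual argument for a red spectrum is thus unavailable, and we have to control the mode equation itself. We do so backward in time. Let the real functions $p$ and $q$ solve the adjoint system
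\begin{equation}\label{adjoint}
p'=kq,\qquad q'=-kp+2\left(\frac ky+m\right)q,\qquad (p,q)\big|_{\eta_f}=(1,0).
\end{equation}
Then $ph+qh'/k$ is constant and equal to $h(\eta_f)$. Define
\begin{equation}
b=p-yq,\qquad I_1=p^2+q^2,\qquad I_2=b^2+y^2p^2 .
\end{equation}
Evaluating the constant on the data (\ref{vacuum}) gives $h(\eta_f)=\Hh_i\,(b-iyp)|_{\eta_i}/\sqrt{2k^3}$, and hence
\begin{equation}\label{exact}
\Delta_h^2(\eta_f,k)=\frac{2\Hh_i^2}{\pi^2}\,I_2(\eta_i).
\end{equation}
From (\ref{y}) and (\ref{adjoint}) we have $b'=kyp-(4m+s)yq$ and $(yp)'=-kb+(2m+s)yp$. Since $2byq=p^2-b^2-y^2q^2$, it follows that
\begin{equation}\label{derivatives}
I_1'=4\left(\frac ky+m\right)q^2,\qquad I_2'=(4m+s)D+s\,y^2p^2,\qquad D\equiv I_2-p^2+y^2q^2 .
\end{equation}

The sign of $D$ is not fixed, but it is nonnegative whenever $I_2\ge I_1$. This leads us to consider $M=\max(I_1,I_2)$. Write $m_-=\max(-m,0)$. Where $M=I_1$, Eq.~(\ref{derivatives}) gives $I_1'\ge-4m_-M$. Where $M=I_2$ we have $I_2\ge p^2$, so $D\ge0$, and $s\ge0$ gives $I_2'\ge-4m_-D$. Moreover $D\le3M$, because
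\begin{equation}
D\le I_2+q^2\le2M\quad(y\le1),\qquad
D=I_2+b^2-2bp\le I_2+2b^2+p^2\le3M\quad(y\ge1).
\end{equation}
The function $M$ is Lipschitz, and almost everywhere its derivative is that of a function attaining the maximum. Thus $M'\ge-12m_-M$ almost everywhere. Integrating backward from $M(\eta_f)=1+y_f^2$, we obtain on the whole interval
\begin{equation}\label{M}
M\le(1+y_f^2)\,e^{6\mathcal A},\qquad
\mathcal A\equiv2\int_{\eta_i}^{\eta_f}m_-\,d\eta=\int_{t_i}^{t_f}\frac{[\dot f_T+\dot f_B]_+}{|f_T|}\,dt,
\end{equation}
where $[\,\cdot\,]_+$ is the positive part. Together with (\ref{exact}), this proves our main result. \textit{For any $f(T,B)$, any flat cosmological solution satisfying (\ref{hyp}) and any $k>0$, the state (\ref{vacuum}) evolves to a spectrum obeying}
\begin{equation}\label{main}
\boxed{\;\Delta_h^2(\eta_f,k)\le\frac{2\Hh_i^2}{\pi^2}\,(1+y_f^2)\,e^{6\mathcal A}\;}
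\end{equation}
Any other mode function has the form $c_1h+c_2h^*$, and obeys the same bound multiplied by $(|c_1|+|c_2|)^2$.

In de Sitter space $m=s=0$ and $I_2$ is constant, so (\ref{main}) is an equality at all times and for all $k$. It then reads $\Delta_h^2=2H^2(1+k^2\eta^2)/(\pi^2|f_T|)$. This is the de Sitter spectrum of Ref.~\cite{essay} with the factor $1/|f_T|$ that canonical normalization requires, as in Ref.~\cite{UO}. The de Sitter formula is therefore a sharp ceiling for all histories in which $f_T+f_B$ never increases. No feature or resonance in such a history can lift the superhorizon spectrum ($y_f\to0$) above $2\Hh_i^2/\pi^2$. General Relativity and $f(R)$ gravity are included, since $f_T+f_B$ is constant in both.\\

We now ask what an increasing $f_T+f_B$ means physically. For this part we take $f$ nondegenerate, $H>0$ and $\dot\xi\ne0$, and we let matter be either absent or a canonical scalar field $\phi$. We use the gauge $\delta\xi=0$, in which (\ref{Sg}) and (\ref{SL}) apply. No equation is lost, since diffeomorphism invariance implies the equation of $\xi$ from the others when $\dot\xi\neq0$.

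Around the diagonal tetrad one pseudoscalar is absent from the linear equations \cite{GK,pert}, a symptom of the strong coupling problem \cite{HHK}. In $f(T)$ gravity, spatial curvature is known to remove this indeterminacy \cite{curved}. We remove it without changing the metric, by means of a local rotation belonging to the remnant symmetry of Ferraro and Fiorini \cite{FF}. For a constant $\ell$, take the \textit{helical tetrad} $E_0=\partial_t$, $E_a=a^{-1}o_a^i\partial_i$, where
\begin{equation}\label{helix}
\bm o_1=(\cos\ell x^3,\sin\ell x^3,0),\qquad \bm o_2=(-\sin\ell x^3,\cos\ell x^3,0),\qquad \bm o_3=(0,0,1).
\end{equation}
These three vectors have zero divergence, so by (\ref{geometry}) $T$ and $B$ do not depend on $\ell$. Both factors of the leading term in (\ref{SL}) vanish, which makes $S_L$ stationary. Hence every cosmological solution gives a solution for each $\ell$, with the same metric.

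Let us perturb it. Write $\bm v=v^a\bm o_a$, and let $\bm\theta$ be the infinitesimal rotation of the triad. We have $\nabla\cdot(\bm\theta\times\bm o_a)=\bm o_a\cdot\nabla\times\bm\theta-\bm\theta\cdot\nabla\times\bm o_a$ and $\nabla\times\bm o_a=-\ell\,\Pi\bm o_a$, with $\Pi={\rm diag}(1,1,0)$. Therefore
\begin{equation}\label{SL2}
S_L^{(2)}=\int a^2\dot\xi\;\bm v\cdot(\mathcal D\bm\theta+\bm j)\,d^4x,\qquad \mathcal D\bm\theta=\nabla\times\bm\theta+\ell\,\Pi\bm\theta,
\end{equation}
where $\bm j$ is linear in $\delta g_{ij}$. The operator $\mathcal D$ is symmetric, and in Fourier space
\begin{equation}
\det\mathcal D=\det\begin{pmatrix}\ell&-ik_3&ik_2\\ ik_3&\ell&-ik_1\\ -ik_2&ik_1&0\end{pmatrix}=-\ell\,(k_1^2+k_2^2).
\end{equation}
Take $\ell\ne0$ and $\bm k$ off the axis of the helix. The equation of $\bm\theta$ gives $\bm v=0$, and that of $\bm v$ gives $\bm\theta=-\mathcal D^{-1}\bm j$. All six Lorentz components are thus determined, and $S_L$ drops out of the other equations. The remaining perturbations are governed by $S_g+S_{\rm matt}$, which is isotropic and independent of $\ell$. In particular, the tensor modes still obey (\ref{mode}) and (\ref{main}).

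For the scalar modes we set $N=1+\alpha$, $N_i=\partial_i\beta$, $g_{ij}=a^2e^{2\zeta}\delta_{ij}$ and $\delta\Phi=\delta\Psi=u$. The terms quadratic in $\beta$ form a spatial divergence, so $\beta$ is a Lagrange multiplier. It imposes the momentum constraint
\begin{equation}
D_j\big[\Phi(K^j{}_i-K\delta^j_i)\big]-\partial_i(n^\mu\partial_\mu\Psi)+K\partial_i\Psi=(n^\mu\partial_\mu\phi)\,\partial_i\phi ,
\end{equation}
where $D_j$ is the covariant derivative of $g_{ij}$. At first order this reads
\begin{equation}\label{momentum}
\Theta\alpha=2\Phi\dot\zeta+\dot u-Hu+\dot\phi\,\delta\phi .
\end{equation}
Since $\Theta\ne0$, we can change to variables $(\tau,Z,\chi)$ defined by
\begin{equation}
\zeta=H\tau+Z,\qquad u=\dot\Psi\tau-2\Phi Z,\qquad \delta\phi=\dot\phi\,\tau+\chi .
\end{equation}
Then $2\Phi\zeta+u=\Theta\tau$. With $\dot\Theta=3H\dot\Psi-\dot\phi^2$, the constraint becomes
\begin{equation}\label{alpha}
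\Theta\alpha=\Theta\dot\tau-2H\dot\xi\,\tau+2(\Phi H-\dot\Phi)Z+\dot\phi\,\chi .
\end{equation}

The rest of the quadratic Lagrangian has two parts. The first contains the spatial gradients. For a real Fourier mode, ${}^{(3)}\!R=-a^{-2}e^{-2\zeta}[4\nabla^2\zeta+2(\nabla\zeta)^2]$ shows that this part is $ak^2G$, where
\begin{align}
G&=\Phi\zeta^2+2u\zeta+\alpha\,(2\Phi\zeta+u)-\tfrac12\delta\phi^2\notag\\
&=\Theta\tau\dot\tau+\big(\Phi H^2+2H\dot\Psi-\tfrac12\dot\phi^2\big)\tau^2-2\dot\xi\,\tau(H\tau+Z)-3\Phi Z^2-\tfrac12\chi^2 .
\end{align}
By (\ref{friedmann}), the first two terms of the second line contribute the time derivative of $\frac12k^2a\Theta\tau^2$, and can be dropped. The second part is the expansion of $\sqrt{g_3}\,[\mathcal K(\dot Q)/N-NU]$, where $U$ is the total potential and
\begin{equation}
Q=(\ln a+\zeta,\Psi,\phi),\qquad \mathcal K(X)=-3\Phi X_1^2-3X_1X_2+\tfrac12X_3^2 .
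\end{equation}
Its terms with two factors taken from $\delta\dot Q$ and $\alpha$ add up to $a^3\mathcal K(\delta\dot Q-\alpha\dot Q)$. By (\ref{alpha}), $\delta\dot Q-\alpha\dot Q$ equals $(\dot Z,-2\Phi\dot Z,\dot\chi)$ plus undifferentiated perturbations. Altogether,
\begin{equation}\label{L2}
L^{(2)}=a^3\left[3\Phi\dot Z^2+\tfrac12\dot\chi^2\right]-ak^2\left[3\Phi Z^2+\tfrac12\chi^2+2\dot\xi\,\tau(H\tau+Z)\right]+L_0,
\end{equation}
where $L_0$ is independent of $k$ and each of its terms has at most one time derivative of a perturbation.

After an integration by parts $\tau$ has no time derivative, so it is an auxiliary field, like the cuscuton \cite{cuscuton}. At short wavelengths a time derivative counts as one power of $k$, and the equation of $\tau$ gives $\tau=-Z/(2H)+O(1/k)$. The last term in the second bracket becomes $-\dot\xi Z^2/(2H)$, while $L_0$ is subleading. \textit{On every helical tetrad with $\ell\ne0$, the short-wavelength scalar modes have positive kinetic energy when $f_T<0$. The mode $\chi$ moves at the speed of light, and the gravitational scalar $Z$ has}
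\begin{equation}\label{cs}
\boxed{\;c_s^2=1-\frac{\dot\xi}{6H\Phi}=1+\frac{\dot f_T+\dot f_B}{6H|f_T|}\;}
\end{equation}
For $f(R)$ gravity this formula gives the familiar $c_s=1$.

The diagonal tetrad hides this effect. For $\ell=0$ the longitudinal part of $\bm v$ in (\ref{SL2}) is a multiplier that imposes $\nabla\cdot\bm j=2\nabla^2\zeta=0$, which is the antisymmetric equation (56) of Ref.~\cite{pert} in our gauge. Then $H\tau+Z=0$, and both speeds in (\ref{L2}) equal one. An arbitrarily small $\ell$ removes that constraint.

When $f$ is nondegenerate and $H>0$ throughout the interval, we can use (\ref{cs}) to rewrite (\ref{main}) as
\begin{equation}\label{maincs}
\Delta_h^2(\eta_f,k)\le\frac{2\Hh_i^2}{\pi^2}\,(1+y_f^2)\,\exp\left(36\int_{a_i}^{a_f}[c_s^2-1]_+\,d\ln a\right).
\end{equation}
Thus \textit{a spectrum above the de Sitter ceiling, even at a single wavenumber, requires a period in which the gravitational scalar is superluminal on all the helical tetrads.}\\

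Let us turn to the spectral index, and show that large values do occur. Consider power-law inflation, with constant $\epsilon<1$, $\nu=\dot\Phi/(H\Phi)$ and $\dot\Psi/(H\Phi)$. Then
\begin{equation}
z\propto|\eta|^{1/2-\sigma},\qquad \sigma=\frac32+\frac{2\epsilon+\nu}{2(1-\epsilon)} .
\end{equation}
As in General Relativity \cite{AW}, the Bunch--Davies mode is $h=\sqrt{\pi|\eta|}\,H^{(1)}_\sigma(k|\eta|)/(2z)$ up to a phase. For $\sigma>0$ it freezes outside the horizon, with
\begin{equation}\label{powerlaw}
\Delta_h^2=\frac{4^\sigma\,\Gamma(\sigma)^2(1-\epsilon)^{2\sigma-1}}{\pi^3}\,\frac{H^2}{|f_T|}\bigg|_{aH=k},\qquad n_T=3-2\sigma .
\end{equation}
On these solutions $\Hh\propto H/\sqrt\Phi$, so $(1-\epsilon)n_T=2\,d\ln\Hh/d\ln a$. Equations (\ref{flow}) and (\ref{cs}) now give the exact relation
\begin{equation}\label{tilt}
(1-\epsilon)\,n_T=18(c_s^2-1)-\frac{2}{H\Theta}\left(\frac{3\dot\Psi^2}{2\Phi}+\rho+P\right)\le18(c_s^2-1).
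\end{equation}

To construct examples, choose any $0<\epsilon<1$ and any target index $0<n_*<3$, and set
\begin{equation}
\lambda=2+\frac{(1-\epsilon)n_*}{2\epsilon},\qquad \delta=3-(2\lambda-1)\epsilon=(1-\epsilon)(3-n_*)>0,\qquad w_0=3-\epsilon .
\end{equation}
With $w=B/T$ and $f_0>0$, take
\begin{equation}\label{model}
f=f_0T^\lambda F(w),\qquad F(w)=\delta+(2\lambda-1)(w-w_0)+\frac c2(w-w_0)^2 .
\end{equation}
The Hessian determinant of $f$ is $f_0^2T^{2\lambda-4}(\lambda-1)[\lambda FF_{ww}-(\lambda-1)F_w^2]$. We pick any $c\ne0$ with $\lambda\delta c\ne(\lambda-1)(2\lambda-1)^2$, so that $f$ is nondegenerate near $w_0$. Here
\begin{equation}
\Phi=f_0T^{\lambda-1}(wF_w-\lambda F),\qquad \Psi=f_0T^{\lambda-1}F_w,\qquad V=(\lambda-1)f .
\end{equation}
Since $d\ln T/d\ln a=-2(3-w)$, the first Friedmann equation in vacuum becomes
\begin{equation}
F_{ww}\,\frac{dw}{d\ln a}=(2\lambda-1)(F-wF_w)+6(\lambda-1)F_w,
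\end{equation}
and the second follows by differentiating the first. The right-hand side vanishes at $w_0$, where its derivative is $-c\,\delta$. Hence $w=w_0$ is an exact solution with the chosen $\epsilon$, and nearby flat cosmologies approach it as $w-w_0\propto a^{-\delta}$. Along it,
\begin{equation}
\Phi=f_0T^{\lambda-1}(\lambda-1)[3+(2\lambda-1)\epsilon]>0,\qquad \Theta=6(\lambda-1)f_0T^{\lambda-1}H>0,
\end{equation}
while $\gamma=1-\lambda$ and $\nu=2\epsilon\gamma$. Equations (\ref{powerlaw}) and (\ref{cs}) give
\begin{equation}\label{newtilt}
n_T=-\frac{2\epsilon(1+\gamma)}{1-\epsilon}=n_*,\qquad
c_s^2=1+\frac\epsilon3\left[\lambda-1-\frac{2\lambda-1}{3+(2\lambda-1)\epsilon}\right]>1 .
\end{equation}
The first formula is the exact version of (\ref{old}) for these models, valid when $\epsilon\gamma$ is not small. \textit{Every index $0<n_T<3$ is realized, for every $0<\epsilon<1$, by an exact inflationary attractor with no ghost or gradient instability at short wavelengths.}

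If $\epsilon\to0$ at fixed $\lambda>2$, then $c_s\to1$ and $n_T/(c_s^2-1)\to18$. The constant in (\ref{tilt}) is therefore the best possible, and an arbitrarily small excess of $c_s$ over one, kept for long enough, gives unbounded growth. In the same limit the spectrum grows like $e^{3\mathcal A}$. The best coefficient of $\mathcal A$ in (\ref{main}) thus lies between $3$ and $6$, and we have not determined it.\\

Our estimate also covers tensor anisotropic stress, which adds a source $2a^2\pi^T_{ij}/\Phi$ to the equation for $h_{ij}$. By (\ref{adjoint}), the part of the wave generated after $\eta_i$ is $(2/k)\int q\,a^2\pi^T_{ij}\,d\eta/\Phi$. We have $q^2\le I_1$, and the Cauchy--Schwarz inequality gives $y^2q^2=(p-b)^2\le(1+y^{-2})I_2$. Let $\Delta_\pi^2$ be the equal-time dimensionless spectrum of $\pi^T_{ij}$. By (\ref{M}) and the triangle inequality for root-mean-square amplitudes, the sourced spectrum $\Delta_T^2$ obeys
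\begin{equation}\label{sourced}
\Delta_T(\eta_f,k)\le\frac2k\sqrt{1+y_f^2}\;e^{3\mathcal A}\int_{\eta_i}^{\eta_f}\min\left\{1,\frac{\sqrt{1+y^2}}{y^2}\right\}\frac{a^2\Delta_\pi(\eta,k)}{|f_T(\eta)|}\,d\eta .
\end{equation}
This holds for every history satisfying (\ref{hyp}) and for any time correlation of the source. The factor $1/f_T^2$, obtained in Ref.~\cite{essay} for $\epsilon\to0$, survives in the form of an upper bound, with $f_T$ evaluated at the time of emission.

Finally, we estimate what (\ref{main}) means for observations. Suppose that inflation is slowly rolling when CMB scales leave the horizon at $\eta_i$, and that shorter modes are then in their vacuum. In that case $2\Hh_i^2/\pi^2\simeq rA_s\lesssim7.6\times10^{-11}$, using $r<0.036$ \cite{BK} and $A_s\simeq2.1\times10^{-9}$. Modes that re-enter during a standard radiation era have $\Omega_{\rm GW}\lesssim\Omega_r\Delta_h^2/24$ \cite{CF}, where $\Omega_rh_0^2\simeq4.2\times10^{-5}$ and $h_0$ is the reduced Hubble constant. For any intermediate history obeying (\ref{hyp}), vacuum fluctuations therefore give
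\begin{equation}
\Omega_{\rm GW}h_0^2\lesssim1.3\times10^{-16}\,e^{6\mathcal A}.
\end{equation}
A signal of $10^{-13}$, roughly the reach of LISA or the Einstein Telescope, needs $\mathcal A\gtrsim1.1$. For nondegenerate $f$ this means $\int[c_s^2-1]_+\,d\ln a\gtrsim0.18$.

All these results belong to linear perturbation theory, and they do not settle the strong coupling problem. The rotation $\bm\theta$ becomes large as $\ell\to0$ or as $\bm k$ approaches the axis of the helix, and modes exactly on that axis remain degenerate. The models (\ref{model}) describe inflation and not its end. Superluminality need not be an inconsistency either, since the surfaces of constant $\xi$ provide a preferred time. Within these limits, \textit{$f(T,B)$ gravity can lift the vacuum tensor spectrum above its de Sitter ceiling only if $f_T+f_B$ increases, and for nondegenerate $f$ this happens exactly when the gravitational scalar on the helical tetrads is faster than light.}

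\end{document}
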